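\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{{\rm(\theequation\alph{enumi})}}
\newenvironment{items}{\refstepcounter{equation}\begin{enumerate}}{\end{enumerate}}
\newcommand{\itm}[2]{{\rm(\ref{#1}\ref{#2})}}
\newcommand{\F}{\mathbb F}
\newcommand{\sT}{\mathcal T}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\phi}{\varphi}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{princ}[thm]{Principle}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Marking the exceptional tower]{One Frobenius lift marks\\ the whole exceptional tower}
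\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be an absolutely irreducible normal variety over a finite field $\F_q$. An absolutely irreducible cover of $Y$ is {\sl exceptional\/} if, over some dense open set, it is one-one on $\F_{q^t}$ points for infinitely many $t$. Fried proved that these covers form a {\sl tower}: a category with fiber products, at most one morphism between two objects, and a canonical limit group and permutation representation. We give a shorter proof of his full statement.

Choose one automorphism of the algebraic closure of $\F_q(Y)$ over $\F_q(Y)$ that raises constants to the $q$th power. It fixes exactly one point, the {\sl mark}, in the generic fiber of each exceptional cover. The tower can be read from the marks.
\begin{itemize}
\item The fiber product of two covers is the component through their pair of marks.
\item A morphism takes mark to mark, so it is unique.
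\item The marks together give the base point of the limit representation.
\end{itemize}
No form of Chebotarev's theorem is needed. The Lang--Weil estimate enters once, to translate the definition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and prelude on fixed points}

The exceptional tower involves infinitely many covers and infinitely many finite fields, yet one field automorphism controls it. \S\ref{results} describes the theorem and the proof, \S\ref{prelude} credits the ingredients, and \S\ref{notation} fixes notation.

\subsection{What this paper proves}\label{results}
Fix an absolutely irreducible normal variety $Y$ over $\F_q$, with function field $K$. A {\sl cover\/} is a finite $\F_q$ morphism $\phi:X\to Y$, where $X$ is normal and each component of $X$ maps onto $Y$. The covers of \cite{Fr} are also flat and, implicitly, separable. We need neither condition (see Rem.~\ref{flat}).

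\begin{defn}\label{excdef}
Let $\phi:X\to Y$ be a cover with $X$ absolutely irreducible. It is {\sl exceptional\/} if there is a nonempty open $Y'\subset Y$ such that $\phi$ is one-one on $\phi^{-1}(Y')(\F_{q^t})$ for infinitely many $t$.

Exceptional or not, $\phi$ has an {\sl exceptionality set\/} $E_\phi$. It consists of those $t\ge1$ for which the diagonal is the only geometric component of $X\times_YX$ defined over $\F_{q^t}$.
\end{defn}

These are the definitions of \cite[Def.~1.1 and Prop.~2.3]{Fr}. There $Y'$ and its preimage are required to be nonsingular, which shrinking $Y'$ achieves.

Following a suggestion of Lenstra, Fried organized all exceptional covers of $Y$ into a canonical projective system \cite[Prop.~4.3]{Fr}. Thm.~\ref{tower} contains every assertion of that proposition, in any dimension and with any ramification. Our proof has three steps.
\begin{items}
\item One count shows that $t\in E_\phi$ exactly when each lift of the $q^t$-power map fixes a single point of the generic fiber (Princ.~\ref{onefix}).
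\item A cover is exceptional exactly when $1\in E_\phi$ (Lem.~\ref{points}).
\item So one lift of the $q$-power map marks all exceptional covers simultaneously, and the theorem follows by tracking the marks (\S\ref{towersec}).
\end{items}
Beyond the Galois theory reviewed in App.~\ref{review}, we quote only this weak form of the Lang--Weil estimate \cite{LW}.
\begin{equation}\label{LW}
\begin{array}{c}
\text{An absolutely irreducible variety over $\F_q$, complete or not,}\\
\text{has an $\F_{q^t}$ point for every sufficiently large $t$.}
\end{array}
\end{equation}

\subsection{A prelude on the fixed point criterion}\label{prelude}
The first two steps are known, and we prove them in full so that no work is hidden. The fixed point criterion goes back to \cite[Lem.~6]{Co} and \cite[Lem.~13.1]{FGS}. It is stated in \cite[Cor.~2.8]{Fr}, and proved in \cite[Lems.~4.1--4.3]{GTZ} within a framework due to Lenstra. The count we use is essentially the one that \cite[proof of Lem.~2.5]{DXZ} applies to local fields. Finding rational points off the diagonal is the argument of Davenport and Lewis \cite{DL}.

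The simplification is in the third step. It replaces all of the arguments with rational points over large fields by which \cite{Fr} builds the tower. \S\ref{history} makes the comparison.

\subsection{Notation}\label{notation}
Fix an algebraic closure $\Omega$ of $K$. Let $\bar\F_q$ be the algebraic closure of $\F_q$ in $\Omega$, and $\Fr$ the $q$-power map on $\bar\F_q$. Put
$$\Gamma=\Aut(\Omega/K),\qquad \Gamma_t=\{g\in\Gamma\mid g=\Fr^t\text{ on }\bar\F_q\}\quad(t\ge0).$$
Then $\Gamma$ is profinite and $\Gamma_0$ is a normal subgroup. Because $Y$ is absolutely irreducible, each $\Gamma_t$ is nonempty, so it is a coset of $\Gamma_0$. Groups act on the left, and $S_V$ is the symmetric group of a set $V$. The {\sl Frobenius progression\/} $F_{1,d}$ is the set of positive integers prime to $d$.

As in \cite{Fr}, the fiber product of two covers is taken reduced and normalized, unless we say otherwise. This does not change its set of geometric components.

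\section{Fiber products and Frobenius cosets}

\S\ref{fibers} passes from covers to finite sets. \S\ref{check} has the only count in the paper, and \S\ref{ratpts} the only use of \eqref{LW}.

\subsection{Generic fibers}\label{fibers}
For a cover $\phi:X\to Y$, let $V_\phi$ be the finite $\Gamma$-set of $\Omega$ points of $X$ over the generic point $\Spec\Omega\to Y$. For irreducible $X$, this is the set of $K$-embeddings $\F_q(X)\to\Omega$. We use four standard facts (App.~\ref{review}).
\begin{items}\label{dict}
\item\label{dcomp} The $\F_q$ components of $X$ correspond to the $\Gamma$ orbits on $V_\phi$, and the geometric components to the $\Gamma_0$ orbits. A geometric component is defined over $\F_{q^t}$ if and only if $\Gamma_t$ preserves its orbit.
\item\label{dprod} The generic fiber of $X_1\times_YX_2$ is $V_{\phi_1}\times V_{\phi_2}$.
\item\label{dmap} A morphism over $Y$ between irreducible covers induces a $\Gamma$-map of their generic fibers, and this map determines the morphism.
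\item\label{dfrob} If $\phi$ is unramified over $y_0\in Y(\F_{q^t})$, then $V_\phi$ can be identified with the geometric fiber over $y_0$ so that $\Fr^t$ acts as an element of $\Gamma_t$.
\end{items}
Since $\Gamma_t$ is a coset of the normal subgroup $\Gamma_0$, it preserves the orbit $\Gamma_0v$ precisely when one of its elements fixes $v$. So \itm{dict}{dcomp} gives the following.
\begin{equation}\label{defover}
\begin{array}{c}
\text{The geometric component through $v\in V_\phi$ is defined over $\F_{q^t}$}\\
\text{if and only if some element of $\Gamma_t$ fixes $v$.}
\end{array}
\end{equation}

\subsection{Checking exceptionality with fixed points}\label{check}

\begin{princ}[One Fixed Point]\label{onefix}
For a cover $\phi:X\to Y$ with $X$ absolutely irreducible, and $t\ge1$, these are equivalent.
\begin{items}\label{fix}
\item\label{fE} $t\in E_\phi$.
\item\label{fmost} Each $g\in\Gamma_t$ fixes at most one point of $V_\phi$.
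\item\label{fleast} Each $g\in\Gamma_t$ fixes at least one point of $V_\phi$.
\end{items}
\end{princ}

\begin{proof}
Apply \eqref{defover} to $X\times_YX$. It says that a nondiagonal component is defined over $\F_{q^t}$ exactly when some $g\in\Gamma_t$ fixes a pair $(v,w)$ with $v\ne w$. So \itm{fix}{fE} and \itm{fix}{fmost} are equivalent.

The image $H$ of $\Gamma_0$ in $S_{V_\phi}$ is transitive, and the image of $\Gamma_t$ is a coset $cH$. For each $v$, exactly $|H|/|V_\phi|$ elements $h\in H$ send $v$ to $c^{-1}v$. Summing over $v$, the $|H|$ elements of $cH$ have $|H|$ fixed points in total. So \itm{fix}{fmost} and \itm{fix}{fleast} each say that every element has exactly one.
\end{proof}

\subsection{Matching the definition by rational points}\label{ratpts}

\begin{lem}\label{points}
An absolutely irreducible cover $\phi:X\to Y$ is exceptional if and only if $1\in E_\phi$. In that case $E_\phi\supset F_{1,d}$ for some $d$.
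\end{lem}

\begin{proof}
Here we do not normalize $X\times_YX$. Suppose $1\notin E_\phi$, so that it has a nondiagonal absolutely irreducible $\F_q$ component. Given $Y'$, apply \eqref{LW} to the open part of this component lying over $Y'$ and off the diagonal. For every large $t$ we get two distinct points of $\phi^{-1}(Y')(\F_{q^t})$ with the same image. So $\phi$ is not exceptional.

Suppose $1\in E_\phi$. Let $d$ be the order of $\Fr$ as a permutation of the geometric components of $X\times_YX$. For $t$ prime to $d$, the permutations $\Fr$ and $\Fr^t$ fix the same components, so $t\in E_\phi$. Choose a nonempty open $Y'$ over which these components are disjoint. For $t\in E_\phi$, an $\F_{q^t}$ point of $X\times_YX$ over $Y'$ lies on just one component. That component is fixed by $\Fr^t$, so it is the diagonal. Thus $\phi$ is one-one on $\phi^{-1}(Y')(\F_{q^t})$ for all $t\in F_{1,d}$.
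\end{proof}

\section{The exceptional tower from its marks}\label{towersec}

\S\ref{system} proves the theorem. \S\ref{field} then exhibits the tower as a single field.

\subsection{The marked projective system}\label{system}
Let $\sT_{Y,\F_q}$ be the category of exceptional covers of $Y$, with $\F_q$ morphisms over $Y$. For a set $I$ of positive integers and a point $y_0$ of $Y$, let $\sT_{Y,\F_q,y_0}(I)$ consist of those $\phi\in\sT_{Y,\F_q}$ that are unramified over $y_0$ and have $I\subset E_\phi$.

Choose $\sigma\in\Gamma_1$, the same for all covers. By Lem.~\ref{points} and Princ.~\ref{onefix}, $\sigma$ fixes exactly one point $v_\phi\in V_\phi$ for each $\phi\in\sT_{Y,\F_q}$. Call $v_\phi$ the {\sl mark\/} of $\phi$.

Let $\hat G_\phi$ be the image of $\Gamma$ in $S_{V_\phi}$, and $T_\phi$ its action on $V_\phi$. For separable $\phi$ this is the arithmetic monodromy group $G(\hat X/Y)$, where $\hat X$ is the Galois closure. The mark identifies $V_\phi$ with the cosets of its stabilizer $G(\hat X/X)$, and $v_\phi$ with the identity coset. So this is the notation of \cite{Fr}.

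\begin{thm}[{\cite[Prop.~4.3]{Fr}}]\label{tower}
The category $\sT_{Y,\F_q}$ has these properties.
\begin{items}\label{T}
\item\label{tprod} For exceptional $\phi_i:X_i\to Y$, $i=1,2$, there is exactly one absolutely irreducible $\F_q$ component $X$ of $X_1\times_YX_2$. The cover $\phi:X\to Y$ is exceptional, and it is the fiber product of $\phi_1$ and $\phi_2$ in $\sT_{Y,\F_q}$.
\item\label{tE} For this $\phi$ we have $E_\phi=E_{\phi_1}\cap E_{\phi_2}$, and this set contains some $F_{1,d}$.
\item\label{tmap} There is at most one morphism from one object to another. No object $\phi$ has a nontrivial automorphism, and $\hat G_\phi$ has trivial centralizer in $S_{V_\phi}$.
\item\label{tlim} The triples $(\hat G_\phi,T_\phi,v_\phi)$ form a projective system whose maps respect the actions and the marks. Up to isomorphism it depends only on $(Y,\F_q)$. So it has a canonical limit $(\hat G_{Y,\F_q},T_{Y,\F_q})$.
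\item\label{tbase} Let $t\in I$ and $y_0\in Y(\F_{q^t})$. Then $\sT_{Y,\F_q,y_0}(I)$ is closed under fiber products. Each $\phi:X\to Y$ in it has exactly one point $x_\phi\in X(\F_{q^t})$ over $y_0$, and all morphisms respect these points.
\end{items}
\end{thm}

\begin{proof}
{\sl Morphisms.} A $\Gamma$-map $V_\phi\to V_{\phi'}$ commutes with $\sigma$, so it takes $v_\phi$ to $v_{\phi'}$. As $\Gamma$ is transitive on $V_\phi$, this determines the map. Now \itm{T}{tmap} follows from \itm{dict}{dmap}, and from the fact that an element of the centralizer is a $\Gamma$-map $V_\phi\to V_\phi$.

{\sl Fiber products.} Put $v=(v_{\phi_1},v_{\phi_2})$ and $E=E_{\phi_1}\cap E_{\phi_2}$, so that $1\in E$. Since $\sigma$ fixes $v$, the geometric component through $v$ is defined over $\F_q$, by \eqref{defover}. This gives existence.

Let $\phi:X\to Y$ be any absolutely irreducible $\F_q$ component, so $V_\phi\subset V_{\phi_1}\times V_{\phi_2}$. If $t\in E$, each $g\in\Gamma_t$ fixes only one point of the product, hence at most one of $V_\phi$. Thus $t\in E_\phi$. If $t\in E_\phi$, each $g\in\Gamma_t$ fixes a point of $V_\phi$, hence at least one point of each $V_{\phi_i}$. Thus $t\in E$. So $E_\phi=E$, and Lem.~\ref{points} shows that $\phi$ is exceptional and that \itm{T}{tE} holds. The mark of $\phi$ must be $v$, the only point of the product fixed by $\sigma$. So $X$ is the component through $v$, which gives uniqueness.

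If an exceptional cover $Z$ maps to $X_1$ and to $X_2$, its mark goes to $v$. So $Z$ dominates the component through $v$ and, being normal, maps to its normalization $X$. By \itm{T}{tmap} this map is unique and every diagram commutes. This proves \itm{T}{tprod}.

{\sl The limit.} By \itm{T}{tprod} and \itm{T}{tmap}, the isomorphism classes of objects form a directed set. A morphism $\phi\to\phi'$ gives a surjective $\Gamma$-map $V_\phi\to V_{\phi'}$ taking mark to mark. So the identity of $\Gamma$ induces a surjection $\hat G_\phi\to\hat G_{\phi'}$, which carries the stabilizer of $v_\phi$ into that of $v_{\phi'}$. These maps are compatible with composition, and $\hat G_{Y,\F_q}=\varprojlim\hat G_\phi$ acts on $\varprojlim V_\phi$.

The field $\Omega$ is unique up to isomorphism, and only the marks involve $\sigma$. Let $v'_\phi$ be the marks from another element of $\Gamma_1$. The sets $\{g\in\Gamma\mid gv_\phi=v'_\phi\}$ are nonempty and closed, and they shrink as $\phi$ goes up the tower. By compactness they have a common element, which is an isomorphism between the two marked systems. This proves \itm{T}{tlim}.

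{\sl Base points.} Closure under fiber products follows from \itm{T}{tE}, since a fiber product of covers \'etale over $y_0$ is \'etale over $y_0$. By \itm{dict}{dfrob} and Princ.~\ref{onefix}, $\Fr^t$ fixes exactly one point $x_\phi$ over $y_0$. A morphism $\phi\to\phi'$ takes $x_\phi$ to an $\F_{q^t}$ point over $y_0$, which must be $x_{\phi'}$. This proves \itm{T}{tbase}.
\end{proof}

\begin{rem}[Why we drop flatness]\label{flat}
A cover is automatically flat over the locus where it and $Y$ are nonsingular. Elsewhere, normalizing a fiber product can destroy flatness, so the theorem should be read with finite morphisms.

For example, let $q\equiv2\bmod3$ and let $Y$ be the cone $xy=zw$ in $\mathbb A^4$. The covers $a^3=x$ and $b^3=z$ are normal, flat and exceptional. The coordinate ring of their fiber product is a direct sum of nine modules, indexed by the monomials $a^ib^j$, $0\le i,j\le2$. For $f\in K^*$, the element $fab^2$ is integral exactly when $f^3xz^2$ is regular on $Y$. This says $\dv(f)+D\ge0$, where $D$ is the plane $x=z=0$. As $D$ is not Cartier at the vertex, this summand is not locally free.
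\end{rem}

\subsection{The tower as one field}\label{field}
A mark is an embedding $v_\phi:\F_q(X)\to\Omega$. Let $K_\phi$ be its image, and let $K^{\rm exc}$ be the union of all the $K_\phi$. It is fixed pointwise by $\sigma$.

\begin{cor}
The set $K^{\rm exc}$ is a field. A finite extension $L/K$ is the function field of an exceptional cover if and only if it has a $K$-embedding in $K^{\rm exc}$. The embedding is then unique.
\end{cor}

\begin{proof}
Morphisms preserve marks, so they give inclusions among the $K_\phi$, and the union is directed. Suppose $K\subset L\subset K_\phi$. The normalization of $Y$ in $L$ is dominated by $\phi$. So it is absolutely irreducible and inherits \itm{fix}{fleast} for $t=1$, and thus it is exceptional. Any $K$-embedding of $L$ in $K^{\rm exc}$ is fixed by $\sigma$, so it is the mark.
\end{proof}

\begin{exmp}[Marks on the cyclic subtower]
Take $Y=\mathbb P^1_y$ and $\phi(x)=x^n$, with $n$ prime to $q$. Label the $n$th roots of $y$ as $\zeta^iy^{1/n}$, where $i\in\mathbb Z/n$ and $\zeta$ is a primitive $n$th root of $1$. Then $\Gamma_t$ acts through the maps $i\mapsto q^ti+b$, $b\in\mathbb Z/n$. So $t\in E_\phi$ exactly when $(n,q^t-1)=1$. When $(n,q-1)=1$, the mark is the one $n$th root of $y$ fixed by $\sigma$. Its uniqueness makes these roots compatible as $n$ varies.
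\end{exmp}

\section{History and comparison with earlier arguments}\label{history}

\subsection{The proof in \cite{Fr}}
The only published proof of the full theorem that we know is Fried's. It treats four claims separately: a suitable component exists, it is exceptional, it is unique, and morphisms are unique. Each time it chooses a large $t$ and follows $\F_{q^t}$ points away from the branch locus. These arguments rest on \cite[Prop.~2.3 and Princ.~3.1]{Fr}, whose proofs draw on earlier papers and on the nonregular Chebotarev theorem.

Here all four claims are statements about one fixed point of $\sigma$, and the only lemmas are Princ.~\ref{onefix} and Lem.~\ref{points}. We never need to realize a given group element as the Frobenius of a point, so Chebotarev's theorem drops out. The marks also make the coherent choice of Galois closures that the limit requires.

Two pieces of the argument have forerunners in Fried's paper. Group theoretic reasons for \itm{T}{tmap} are given in \cite[Rems.~4.5 and 4.6]{Fr}. Fixed points on $V_{\phi_1}\times V_{\phi_2}$ are used for Davenport pairs in \cite[Cor.~3.6]{Fr}.

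\subsection{Lenstra's Galois theoretic approach}
The closest work in method is \cite[\S4]{GTZ}, which \cite[\S3]{KT} extends to difference schemes. Those sections study one cover at a time. They prove a general orbit counting formula for cosets and apply it to both $V_\phi$ and $V_\phi\times V_\phi$. For the tower, one count on the transitive set $V_\phi$ is enough. The general formula does give more at ramified points: by Lenstra's theorem \cite[Prop.~4.4]{GTZ}, a separable exceptional cover is bijective on all rational points. Thm.~\ref{tower} does not need this.

Working in the fixed field of a Frobenius lift is an old device, familiar from the field crossing proof of Chebotarev's theorem (\cite{FJ}, \cite[\S3]{GTZ}). Much of Lenstra's work on exceptional covers is unpublished, and we claim no priority over it.

\appendix

\section{Review of generic fibers}\label{review}

For completeness, here are the reasons for the standard facts \eqref{dict}.

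\subsection{Components and morphisms}
Since $Y$ is absolutely irreducible, $K\otimes_{\F_q}\bar\F_q=K\bar\F_q$ is the function field of $Y$ over $\bar\F_q$, and $\Gamma_0=\Aut(\Omega/K\bar\F_q)$. The components of a cover, over $\F_q$ or $\bar\F_q$, are the points of its generic fiber. This fiber is a finite scheme over $K$ or $K\bar\F_q$. Its points are therefore the orbits of $\Gamma$ or $\Gamma_0$ on its $\Omega$ points. An element of $\Gamma_t$ moves a geometric component to its $\Fr^t$ conjugate, and a component is defined over $\F_{q^t}$ exactly when it equals this conjugate. This is \itm{dict}{dcomp}.

A finite surjection from an irreducible variety to a normal one is universally open \cite[14.4.4]{EGA}. So every component of $X_1\times_YX_2$ maps onto $Y$. Reducing and normalizing do not change the $\Omega$ points of the generic fiber, which gives \itm{dict}{dprod}.

A morphism $\psi$ of irreducible covers induces $v\mapsto v\circ\psi^*$. As $v$ is injective, this determines the map $\psi^*$ of function fields, and hence $\psi$. This is \itm{dict}{dmap}.

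\subsection{Frobenius at an unramified point}
Because $Y$ is normal, a cover unramified over $y_0$ is \'etale over an affine neighborhood $\Spec A$ of $y_0$ \cite[I, \S9]{SGA}. Let $\Spec B$ be the preimage of this neighborhood, and $R$ the integral closure of $A$ in $\Omega$. Extend $y_0:A\to\F_{q^t}$, first linearly to $A\otimes\bar\F_q$ and then by integrality, to a homomorphism $\rho:R\to\bar\F_q$ that is the identity on $\bar\F_q$.

The algebra $B\otimes_AR$ is finite \'etale over the normal domain $R$, whose fraction field is algebraically closed. So it is a product of copies of $R$, indexed by $V_\phi$. Thus $v\mapsto\rho\circ v$ is a bijection from $V_\phi$ to the geometric fiber over $y_0$.

Since $A$ is normal, two homomorphisms from $R$ to a field that agree on $A$ differ by an element of $\Gamma$ \cite[Chap.~V, \S2.3]{Bo}. So $\Fr^t\circ\rho=\rho\circ g$ for some $g\in\Gamma$, and restricting to $\bar\F_q$ shows $g\in\Gamma_t$. Then $\Fr^t\circ(\rho\circ v)=\rho\circ(gv)$, which is \itm{dict}{dfrob}.

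\begin{thebibliography}{DXZ}

\bibitem[Bo]{Bo} N.~Bourbaki, \emph{Commutative Algebra, Chapters 1--7}, Springer, 1989.

\bibitem[Co]{Co} S.~D.~Cohen, \emph{The distribution of polynomials over finite fields}, Acta Arith. \textbf{17} (1970), 255--271.

\bibitem[DL]{DL} H.~Davenport and D.~J.~Lewis, \emph{Notes on congruences (I)}, Quart. J. Math. Oxford (2) \textbf{14} (1963), 51--60.

\bibitem[DXZ]{DXZ} Z.~Ding, W.~Xiong and Q.~Zhang, \emph{Exceptional extensions of local fields and the Carlitz--Wan conjecture}, arXiv:2505.12877.

\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966).

\bibitem[Fr]{Fr} M.~D.~Fried, \emph{The place of exceptional covers among all diophantine relations}, Finite Fields Appl. \textbf{11} (2005), 367--433; arXiv:0910.3331.

\bibitem[FGS]{FGS} M.~D.~Fried, R.~Guralnick and J.~Saxl, \emph{Schur covers and Carlitz's conjecture}, Israel J. Math. \textbf{82} (1993), 157--225.

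\bibitem[FJ]{FJ} M.~D.~Fried and M.~Jarden, \emph{Field Arithmetic}, Springer, 1986.

\bibitem[GTZ]{GTZ} R.~M.~Guralnick, T.~J.~Tucker and M.~E.~Zieve, \emph{Exceptional covers and bijections on rational points}, Int. Math. Res. Not. (2007), rnm004; arXiv:math/0511276.

\bibitem[KT]{KT} R.~King and I.~Toma\v{s}i\'c, \emph{Difference exceptional covers}, arXiv:2612.48812.

\bibitem[LW]{LW} S.~Lang and A.~Weil, \emph{Number of points of varieties in finite fields}, Amer. J. Math. \textbf{76} (1954), 819--827.

\bibitem[SGA]{SGA} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. \textbf{224}, Springer, 1971.

\end{thebibliography}

\end{document}
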